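\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BiLip}{\operatorname{BiLip}(\mathbb T)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CM}{\mathrm{CM}}

\begin{document}

\title{Approximate Inverses and a Short Proof of Boundary Rigidity for
Spectral Transformations Preserving Diagonal Operator Orbit Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
A map $\Phi:\D\to\D$ leaves the frame generators of every diagonal
operator unchanged exactly when it preserves Carleson interpolating
sequences in both directions and $1-|\Phi(z)|^2\asymp1-|z|^2$. Wu proved,
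with no regularity assumption on $\Phi$, that such a map has a bilipschitz
boundary trace, and that these maps form a semidirect product
$\mathcal K\rtimes\BiLip$ with an explicit kernel $\mathcal K$. We give a
short proof of this theorem. Near the circle, $\Phi$ differs by
$o(1-|z|)$ from a continuous map, which is onto because an odd loop has
odd winding number. Any right inverse of the continuous map satisfies the
same metric conditions as $\Phi$. One Lipschitz estimate, applied twice,
then controls both the trace and its inverse. The argument needs no
differentiation theorem, no rescaling limit, and no invariance of domain.
It also shows that Carleson sequences can be replaced by separated
sequences in the hypothesis. We include a short proof that finitely many
orbits lead to the same class of maps.

\section{Introduction}

A sequence $\Lambda=(\lambda_j)_{j\ge1}$ in the unit disk $\D$ is a
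\emph{Carleson sequence}, written $\Lambda\in\mathcal C$, if the map
$g\mapsto(g(\lambda_j))_j$ takes $H^\infty(\D)$ onto $\ell^\infty$.
All sequences are indexed, so that $\Phi(\Lambda)=(\Phi(\lambda_j))_j$
may have repeated terms. Carleson \cite{Carleson} described $\mathcal C$
geometrically. The quasiconformal maps that preserve $\mathcal C$ were
determined by Astala and Zinsmeister \cite{AZ} and by Gonz\'alez and
Nicolau \cite{GN}: they are those with strongly quasisymmetric boundary
values.

Dynamical sampling leads to a preservation problem for maps with no
regularity at all. Fix an orthonormal basis $(e_j)_{j\ge1}$ of a Hilbert
space $H$, and let $A_\Lambda e_j=\lambda_je_j$. Denote by
$\mathcal G_m(A_\Lambda)$ the set of $(f_1,\dots,f_m)\in H^m$ whose orbits
form a frame, that is,
\[
\sum_{i=1}^m\sum_{n\ge0}|\langle x,A_\Lambda^nf_i\rangle|^2\asymp\|x\|^2,
\qquad x\in H.
\]
Here and below, $\lesssim$ and $\asymp$ denote one-sided and two-sided
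estimates with constants independent of the running variables.
Let $\mathcal P_m$ consist of all maps $\Phi:\D\to\D$ such that
$\mathcal G_m(A_\Lambda)=\mathcal G_m(A_{\Phi(\Lambda)})$ for every
$\Lambda$, and put $\mathcal P=\mathcal P_1$. This is the class introduced
by Wu \cite{Wu1}. (Sequences with finitely many distinct values are
excluded there, but for them both sets are empty.) Write $\BiLip$ for the
group of bilipschitz bijections of the unit circle $\T$, and
$E_h(r\zeta)=rh(\zeta)$, $0\le r<1$, for the radial extension of a map
$h:\T\to\T$.

The rigidity and classification theorem of \cite[Sections~2--5]{Wu1}
makes three assertions. First, $\Phi\in\mathcal P$ if and only if $\Phi$
preserves $\mathcal C$ in both directions and $1-|\Phi(z)|^2\asymp1-|z|^2$.
Second, every such map has a \emph{boundary shadow}
\[
h_\Phi(\zeta)=\lim_{r\to1^-}\Phi(r\zeta),\qquad
\sup_{\zeta\in\T}|\Phi(r\zeta)-h_\Phi(\zeta)|\lesssim1-r,\qquad
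h_\Phi\in\BiLip.
\]
Third, $\Phi$ factors uniquely as $\Psi\circ E_h$ with $h\in\BiLip$ and
$\Psi$ in the kernel $\mathcal K=\{\Psi\in\mathcal P:h_\Psi=\id\}$. This
gives $\mathcal P\cong\mathcal K\rtimes\BiLip$, and $\mathcal K$ has an
intrinsic metric description. We prove all three assertions; see
Proposition~\ref{prop:orbit} and Theorems~\ref{thm:rigid},
\ref{thm:char}, \ref{thm:factor} and~\ref{thm:kernel}.

The hard part is the lower Lipschitz bound for $h_\Phi$. In \cite{Wu1}, a
Carleson sequence with infinitely many layers is built to show that
$h_\Phi$ does not collapse arcs. If $h_\Phi$ were not injective,
Rademacher's theorem would give two points of differentiability with the
same image. Rescaling at both points, an Arzel\`a--Ascoli theorem for
discontinuous maps, and invariance of domain then produce a contradiction.
The sequel \cite{Wu2} treats continuous preservers, which are
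homeomorphisms, and refers to \cite{Wu1} for the bilipschitz conclusion.

We replace all of these steps by the construction of an inverse.
A preserver need not be onto, but after an error $o(1-|z|)$ it becomes a
continuous map $F$, and a winding number shows that $F$ is onto. The two
metric conditions that yield the upper Lipschitz bound are symmetric in
source and target, so they pass to an arbitrary right inverse $G$ of $F$.
The shadow of $G$ is therefore Lipschitz, and it is the inverse of
$h_\Phi$. The whole boundary argument consists of Lemmas~\ref{lem:shadow},
\ref{lem:cont} and~\ref{lem:onto} and Theorem~\ref{thm:rigid}. It never
uses Carleson measures. As a consequence, $\mathcal P$ is also the class
of maps that preserve separated sequences in both directions and satisfy
$1-|\Phi(z)|^2\asymp1-|z|^2$. For homeomorphisms, compare
\cite[Theorem~3.2]{Wu2}.

Several ingredients have earlier sources. The tests with sparse pairs of
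points, the summation along radii, and the algebra of the factorization
follow \cite{Wu1}, with Lemma~\ref{lem:pairs} in the form given in
\cite{Wu2}. The link between bilipschitz boundary maps and
quasi-isometries that respect height is familiar from Farb and Mosher
\cite{FM}. Proving surjectivity through a continuous approximation is
standard in coarse geometry; see \cite[Section~3]{KL}. Those results
assume that points far apart in the hyperbolic metric have images far
apart, which is what has to be proved here. The homotopy to an odd map is
adapted from the classical deduction of invariance of domain from Borsuk's
theorem; see \cite{Borsuk} and \cite[\S4]{Deimling}. We need only the case
of the circle, and prove it. No result of \cite{Wu1,Wu2} is assumed.

Section~2 extracts two metric conditions from the preservation of frames.
Section~3 constructs the shadow. Section~4 constructs the inverse, proves
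rigidity, and characterizes $\mathcal P$. Section~5 gives the
factorization and the kernel, which completes the proof of the theorem.
Section~6 is a supplement on the identity $\mathcal P_m=\mathcal P$ of
\cite[Theorem~6.8]{Wu1}. We do not revisit the separate results of
\cite{Wu1} on countably many orbits.

\section{Orbit Frames and Test Sequences}

In this section we fix notation, recall two classical results, and reduce
the problem to conditions on pairs of points.

Put $\delta(z)=1-|z|$, and let $\rho(z,w)=|z-w|/|1-\bar zw|$ be the
pseudohyperbolic metric. From
$\delta(z)\le|1-\bar zw|\le2\delta(z)+|z-w|$ we get
\begin{equation}\label{eq:rho}
\frac{|z-w|}{2\delta(z)+|z-w|}\le\rho(z,w)\le\frac{|z-w|}{\delta(z)}.
\end{equation}
Write $z_n\sim w_n$ if $\rho(z_n,w_n)\to0$. This is an equivalence
relation on sequences. By \eqref{eq:rho} it means that
$|z_n-w_n|=o(\delta(z_n))$, and so it implies
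$\delta(w_n)/\delta(z_n)\to1$. The two conditions on a map
$\Phi:\D\to\D$ that we shall use are:
\begin{itemize}
\item[(D)] $\delta(\Phi(z))\asymp\delta(z)$ for $z\in\D$.
\item[(S)] If $|z_n|\to1$ and $|w_n|\to1$, then
$z_n\sim w_n\Longleftrightarrow\Phi(z_n)\sim\Phi(w_n)$.
\end{itemize}
Condition (D) is the same as $1-|\Phi(z)|^2\asymp1-|z|^2$.

A sequence is \emph{separated} if
$\inf_{j\ne l}\rho(\lambda_j,\lambda_l)>0$. A positive measure $\mu$ on
$\D$ is a \emph{Carleson measure} if
\[
\|\mu\|_{\CM}:=\sup_{\zeta\in\T,\ t>0}\frac{\mu(Q(\zeta,t))}{t}<\infty,
\qquad Q(\zeta,t)=\{z\in\D:|z-\zeta|\le t\}.
\]
Carleson squares give an equivalent norm. Set
$\mu_\Lambda=\sum_j(1-|\lambda_j|^2)\delta_{\lambda_j}$, where
$\delta_\lambda$ is the unit mass at $\lambda$.

\begin{lem}[{\cite{Carleson}, \cite[Chapter~VII, Theorem~1.1]{Garnett}}]
\label{lem:carleson}
$\Lambda\in\mathcal C$ if and only if $\Lambda$ is separated and
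$\mu_\Lambda$ is a Carleson measure.
\end{lem}

\begin{lem}[{\cite[Theorem~3.16]{ACMT}}]\label{lem:frame}
$f\in\mathcal G_1(A_\Lambda)$ if and only if $\Lambda\in\mathcal C$ and
$|\langle f,e_j\rangle|^2\asymp\delta(\lambda_j)$.
\end{lem}

All our test sequences come from the next lemma.

\begin{lem}\label{lem:pairs}
Suppose that $|u_n|\to1$, $|v_n|\to1$ and $\liminf\rho(u_n,v_n)>0$. After
passing to a subsequence of the indices, $(u_1,v_1,u_2,v_2,\dots)$ belongs
to $\mathcal C$. In particular, every sequence with $|u_n|\to1$ has a
Carleson subsequence.
\end{lem}

\begin{proof}
Arrange that $\inf\rho(u_n,v_n)>0$ and
\[
\max\{\delta(u_{n+1}),\delta(v_{n+1})\}
\le\tfrac12\min\{\delta(u_n),\delta(v_n)\}.
\]
If $w$ belongs to a later pair than $z$, then $|z-w|\ge\delta(z)/2$, so
$\rho(z,w)\ge1/5$ by \eqref{eq:rho}. The defects $\delta(u_n),\delta(v_n)$
not exceeding $t$ have sum at most $4t$, and $\delta\le t$ on
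$Q(\zeta,t)$. Now apply Lemma~\ref{lem:carleson}. For the last assertion,
take $v_n=-u_n$.
\end{proof}

\begin{prop}\label{prop:orbit}
$\Phi\in\mathcal P$ if and only if $\Phi$ satisfies \textup{(D)} and
$\Lambda\in\mathcal C\Longleftrightarrow\Phi(\Lambda)\in\mathcal C$ for
every $\Lambda$.
\end{prop}

\begin{proof}
Sufficiency is immediate from Lemma~\ref{lem:frame}. Let
$\Phi\in\mathcal P$. If one of $\Lambda$ and $\Phi(\Lambda)$ is a Carleson
sequence, its defects are summable, and their square roots are the
coordinates of a frame generator for the corresponding operator. This
vector is then a generator for both operators. Hence both sequences are
Carleson sequences and $\delta(\Phi(\lambda_j))\asymp\delta(\lambda_j)$.

If (D) failed, $\delta(\Phi(z_n))/\delta(z_n)$ would tend to $0$ or to
$\infty$ along some sequence. Then $|\Phi(z_n)|\to1$ or $|z_n|\to1$,
respectively. By Lemma~\ref{lem:pairs}, one of $(\Phi(z_n))$ and $(z_n)$
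has a Carleson subsequence, which contradicts the first paragraph.
\end{proof}

\begin{prop}\label{prop:S}
Suppose that $\Phi$ satisfies \textup{(D)} and preserves in both
directions either Carleson sequences or separated sequences. Then $\Phi$
is injective and satisfies \textup{(S)}.
\end{prop}

\begin{proof}
In either case, if one of $\Lambda$ and $\Phi(\Lambda)$ is a Carleson
sequence, the other is separated. Any two distinct points, adjoined to a
tail of $(1-2^{-n})$, form a Carleson sequence, so $\Phi$ is injective.

If (S) fails, then along a subsequence one of $\rho(z_n,w_n)$ and
$\rho(\Phi(z_n),\Phi(w_n))$ tends to $0$ while the other is bounded away
from $0$. All four moduli tend to $1$ by (D). By Lemma~\ref{lem:pairs} we
may assume that one of $(z_1,w_1,z_2,w_2,\dots)$ and its image is a
Carleson sequence while the other is not separated. This is impossible.
\end{proof}

\section{Construction of the Boundary Shadow}

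This section contains the upper estimate. It matters that the map is
arbitrary, since the estimate will also be applied to a right inverse
chosen with no regularity. For $z=r\xi$ with $0\le r<1$ and
$\xi,\zeta\in\T$, the triangle inequality and $\delta(z)\le|z-\zeta|$ give
\begin{equation}\label{eq:polar}
|z-\zeta|\le\delta(z)+|\xi-\zeta|\le3|z-\zeta|.
\end{equation}

\begin{lem}\label{lem:shadow}
Let $\Phi:\D\to\D$ satisfy \textup{(D)} and \textup{(S)}. Then there is a
Lipschitz map $h_\Phi:\T\to\T$ such that
\begin{equation}\label{eq:upper}
|\Phi(z)-h_\Phi(\zeta)|\lesssim|z-\zeta|,\qquad z\in\D,\ \zeta\in\T.
\end{equation}
In particular, $\Phi(z)\to h_\Phi(\zeta)$ as $z\to\zeta$ in any manner.
\end{lem}

\begin{proof}
There is an integer $N\ge2$ such that, for all $z,w\in\D$,
\begin{equation}\label{eq:step}
|z-w|\le\delta(z)/N\quad\Longrightarrow\quad
|\Phi(z)-\Phi(w)|\le N\delta(z).
\end{equation}
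Otherwise there are points with $|z_n-w_n|\le\delta(z_n)/n$ and
$n\delta(z_n)<|\Phi(z_n)-\Phi(w_n)|\le2$. Then $|z_n|,|w_n|\to1$ and
$z_n\sim w_n$. So (S) and (D) give
$|\Phi(z_n)-\Phi(w_n)|=o(\delta(z_n))$, a contradiction.

For $0\le r<s<1$, move from $r\zeta$ to $s\zeta$ through the points of the
radius with defects $(1-1/N)^k(1-r)$, $k=0,1,\dots$, the last step being
possibly shorter. Summing \eqref{eq:step} gives
$|\Phi(r\zeta)-\Phi(s\zeta)|\le N^2(1-r)$. Hence the radial limit
$h(\zeta)$ exists, lies in $\T$ by (D), and satisfies
\begin{equation}\label{eq:radial}
|\Phi(r\zeta)-h(\zeta)|\le N^2(1-r).
\end{equation}
Given distinct $\xi,\zeta\in\T$, put $t=N|\xi-\zeta|$. If $t\le1$, then
\eqref{eq:step} applies to $(1-t)\xi$ and $(1-t)\zeta$, and with
\eqref{eq:radial} it gives $|h(\xi)-h(\zeta)|\le(2N^2+N)t$. For $t>1$ this
bound is trivial. Thus $h_\Phi:=h$ is Lipschitz, and \eqref{eq:upper}
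follows from \eqref{eq:radial} and \eqref{eq:polar}.
\end{proof}

\section{Approximate Inverses and Bilipschitz Rigidity}

We first replace $\Phi$ by a continuous map and show that this map is
onto. We then prove the rigidity theorem and use it to characterize
$\mathcal P$.

\begin{lem}\label{lem:cont}
Let $\Phi$ satisfy \textup{(D)} and \textup{(S)}. There is a continuous
map $F:\D\to\D$ satisfying \textup{(D)} and \textup{(S)} such that
$F(z_n)\sim\Phi(z_n)$ whenever $|z_n|\to1$.
\end{lem}

\begin{proof}
The disks $U_a=\{z:|z-a|<\delta(a)^2/2\}$, $a\in\D$, cover $\D$. Take a
locally finite continuous partition of unity $(\chi_j)$ on $\D$ with
$\chi_j=0$ outside some $U_{a_j}$, and set
\[
F(z)=\sum_j\chi_j(z)\Phi(a_j).
\]
Then $F$ is continuous, and $F(\D)\subset\D$ by convexity. Let
$|z_n|\to1$. By convexity again, there is $b_n$ with $z_n\in U_{b_n}$ and
$|F(z_n)-\Phi(z_n)|\le|\Phi(b_n)-\Phi(z_n)|$. We have
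$\delta(b_n)\le2\delta(z_n)$, so $|z_n-b_n|\le2\delta(z_n)^2$ and
$z_n\sim b_n$. By (S), $|\Phi(b_n)-\Phi(z_n)|=o(\delta(\Phi(z_n)))$.
Hence $F(z_n)\sim\Phi(z_n)$.

By transitivity, $F$ satisfies (S). It satisfies (D) near $\T$ because
$\delta(F(z))/\delta(\Phi(z))\to1$ as $|z|\to1$, and on compact subdisks
because it is continuous.
\end{proof}

The map $F$ need not be injective. For surjectivity it is enough that $F$
distinguishes opposite points near the circle.

\begin{lem}\label{lem:onto}
Let $F:\D\to\D$ be continuous, with $|F(z)|\to1$ as $|z|\to1$. Suppose
that, for some $r\in(0,1)$,
\[
F(s\zeta)\ne F(-r\zeta),\qquad r\le s<1,\ \zeta\in\T.
\]
Then $F(\D)=\D$.
\end{lem}

\begin{proof}
The loops $\gamma_s(\zeta)=F(s\zeta)-F(-r\zeta)$, $r\le s<1$, avoid $0$,
so they all have the same winding number about $0$. Since
$\gamma_r(-\zeta)=-\gamma_r(\zeta)$, the argument of $\gamma_r$ changes by
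the same odd multiple of $\pi$ along the upper and the lower half of $\T$.
The common winding number is therefore odd.

Let $w\in\D$. Choose $s$ so close to $1$ that the minimum of $|F|$ on
$s\T$ exceeds both $|w|$ and the maximum of $|F|$ on $r\T$. Then
\[
F(s\zeta)-\bigl[(1-\tau)F(-r\zeta)+\tau w\bigr],\qquad0\le\tau\le1,
\]
is a homotopy in $\mathbb C\setminus\{0\}$ from $\gamma_s$ to the loop
$F(s\zeta)-w$. The latter has nonzero winding number, so $F-w$ vanishes
somewhere in $|z|<s$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\Phi:\D\to\D$ satisfy \textup{(D)} and \textup{(S)}, as every
$\Phi\in\mathcal P$ does. Then $h_\Phi\in\BiLip$, and
\begin{equation}\label{eq:two}
|\Phi(z)-h_\Phi(\zeta)|\asymp|z-\zeta|,\qquad z\in\D,\ \zeta\in\T.
\end{equation}
\end{thm}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:cont}; its shadow is $h:=h_\Phi$.
By (S),
\begin{equation}\label{eq:fiber}
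F(z_n)=F(w_n),\quad|z_n|,|w_n|\to1
\quad\Longrightarrow\quad|z_n-w_n|\to0.
\end{equation}
Since $|s\zeta-(-r\zeta)|\ge2r$ for $s\ge r$, the hypothesis of
Lemma~\ref{lem:onto} holds for all $r$ close to $1$. So $F$ is onto.
Choose any map $G:\D\to\D$ with $F\circ G=\id$.

The map $G$ satisfies (D), because
$\delta(G(z))\asymp\delta(F(G(z)))=\delta(z)$. It satisfies (S), by (S)
for $F$ applied to the sequences $G(z_n)$ and $G(w_n)$. By
Lemma~\ref{lem:shadow}, $G$ has a Lipschitz shadow $g$.

Let $z_n\to\zeta\in\T$. Then $z_n=F(G(z_n))\to h(g(\zeta))$, so
$h\circ g=\id$. The points $G(F(z_n))$ tend to $g(h(\zeta))$ and have the
same images under $F$ as the points $z_n$. So \eqref{eq:fiber} gives
$g\circ h=\id$. Thus $h$ is a Lipschitz bijection with Lipschitz inverse.

The upper bound in \eqref{eq:two} is \eqref{eq:upper}. For the lower
bound, write $z=r\xi$. By (D),
$\delta(z)\lesssim\delta(\Phi(z))\le|\Phi(z)-h(\zeta)|$. Hence, by
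\eqref{eq:polar} and \eqref{eq:radial},
\[
|z-\zeta|\lesssim\delta(z)+|h(\xi)-h(\zeta)|
\lesssim\delta(z)+|\Phi(z)-h(\zeta)|\lesssim|\Phi(z)-h(\zeta)|.\qedhere
\]
\end{proof}

For injective maps, (S) extends to all pairs taken from a sequence that
tends to the boundary.

\begin{lem}\label{lem:collide}
Let $\Phi$ be injective and satisfy \textup{(D)} and \textup{(S)}, and let
$|\lambda_j|\to1$. For any sequences of indices $(j_n)$ and $(l_n)$,
\[
\lambda_{j_n}\sim\lambda_{l_n}\quad\Longleftrightarrow\quad
\Phi(\lambda_{j_n})\sim\Phi(\lambda_{l_n}).
\]
\end{lem}

\begin{proof}
Suppose that one relation holds and the other fails. Pass to a subsequence
along which the distances in the failing relation are bounded away from
$0$, and each of $j_n,l_n$ is constant or tends to infinity. The valid
relation and (D) give $\delta(\lambda_{j_n})\asymp\delta(\lambda_{l_n})$.
So either both indices tend to infinity, contradicting (S), or both are
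constant, contradicting the equivalence
$\lambda_j=\lambda_l\Leftrightarrow\Phi(\lambda_j)=\Phi(\lambda_l)$.
\end{proof}

For a positive discrete measure $\nu=\sum a_j\delta_{z_j}$, write
$\Phi_\#\nu=\sum a_j\delta_{\Phi(z_j)}$.

\begin{thm}\label{thm:char}
For an arbitrary map $\Phi:\D\to\D$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\Phi\in\mathcal P$.
\item[\textup{(ii)}] $\Phi$ satisfies \textup{(D)} and preserves Carleson
sequences in both directions.
\item[\textup{(iii)}] $\Phi$ satisfies \textup{(D)} and preserves
separated sequences in both directions.
\item[\textup{(iv)}] $\Phi$ is injective and satisfies \textup{(D)} and
\textup{(S)}.
\item[\textup{(v)}] $\Phi$ preserves separated sequences in both
directions, and $\|\Phi_\#\nu\|_{\CM}\asymp\|\nu\|_{\CM}$ for all finitely
supported positive measures $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:orbit}, (i) and (ii) are equivalent. By
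Proposition~\ref{prop:S}, each of (ii) and (iii) implies (iv).

Assume (iv). By \eqref{eq:two} there is a constant $C$ such that
\[
Q(\zeta,t/C)\subset\Phi^{-1}\bigl(Q(h_\Phi(\zeta),t)\bigr)
\subset Q(\zeta,Ct),\qquad\zeta\in\T,\ t>0.
\]
As $h_\Phi$ is onto, the norm comparison in (v) follows. If one of
$\Lambda$ and $\Phi(\Lambda)$ is separated, it has finitely many terms in
each compact subdisk, so $|\lambda_j|\to1$ by (D).
Lemma~\ref{lem:collide}, with $j_n\ne l_n$, shows that the other is
separated too. This proves (v).

Assume (v). Since $\|\delta_z\|_{\CM}=1/\delta(z)$, we get (D), and hence
(iii). The norm comparison extends to countable sums of point masses by
monotone convergence. Together with (D) it gives
$\|\mu_{\Phi(\Lambda)}\|_{\CM}\asymp\|\Phi_\#\mu_\Lambda\|_{\CM}
\asymp\|\mu_\Lambda\|_{\CM}$. Lemma~\ref{lem:carleson} now yields (ii).
\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:rigid},
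$\Phi(G(w_n))\sim F(G(w_n))=w_n$ whenever $|w_n|\to1$. So every
$\Phi\in\mathcal P$ is asymptotically onto: $\rho(w,\Phi(\D))\to0$ as
$|w|\to1$. If $\Phi$ is continuous, we may take $F=\Phi$, and $\Phi$ is a
bijection. Disk automorphisms satisfy (iv), so this recovers
\cite[Theorem~6.11]{Wu1} for one orbit: they are the only holomorphic
members of $\mathcal P$.
\end{remark}

\section{Factorization and the Boundary Shadow Kernel}

The classification now follows from condition (iv) of
Theorem~\ref{thm:char}, with no further work on Carleson measures.

\begin{thm}\label{thm:factor}
For $h:\T\to\T$, one has $E_h\in\mathcal P$ if and only if $h\in\BiLip$.
Each $\Phi\in\mathcal P$ has exactly one factorization
$\Phi=\Psi\circ E_h$ with $\Psi\in\mathcal K$ and $h\in\BiLip$, and in it
$h=h_\Phi$. The map $(\Psi,h)\mapsto\Psi\circ E_h$ is an isomorphism of
monoids
\[
\mathcal K\rtimes_\alpha\BiLip\longrightarrow\mathcal P,
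\qquad\text{where }\alpha_h(\Psi)=E_h\circ\Psi\circ E_{h^{-1}}.
\]
\end{thm}

\begin{proof}
The radial limit of $E_h$ is $h$, so $E_h\in\mathcal P$ forces
$h\in\BiLip$. Conversely, let $h\in\BiLip$. The identity
$|r\zeta-s\xi|^2=(r-s)^2+rs|\zeta-\xi|^2$ shows that $E_h$ is bilipschitz
in the Euclidean metric. It also preserves $\delta$, so it satisfies
Theorem~\ref{thm:char}(iv).

The class $\mathcal P$ is a monoid under composition, by its definition.
Shadows are unrestricted limits, so
$h_{\Phi\circ\Theta}=h_\Phi\circ h_\Theta$. Also
$E_g\circ E_h=E_{g\circ h}$. Therefore
$\Psi=\Phi\circ E_{h_\Phi^{-1}}$ lies in $\mathcal K$ and
$\Phi=\Psi\circ E_{h_\Phi}$. In any such factorization, taking shadows
determines $h$, and then $\Psi$. The same two identities show that
$\alpha$ is an action by automorphisms of $\mathcal K$. Finally,
\[
(\Psi_1\circ E_{h_1})\circ(\Psi_2\circ E_{h_2})
=\bigl(\Psi_1\circ\alpha_{h_1}(\Psi_2)\bigr)\circ E_{h_1\circ h_2},
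\]
which is the multiplication of the semidirect product.
\end{proof}

\begin{thm}\label{thm:kernel}
A map $\Psi:\D\to\D$ belongs to $\mathcal K$ if and only if:
\begin{enumerate}
\item[\textup{(K0)}] $\Psi$ is injective;
\item[\textup{(K1)}] $|z_n|\to1\Longleftrightarrow|\Psi(z_n)|\to1$ for
every sequence $(z_n)$;
\item[\textup{(K2)}] there are $M,r_0<1$ with $\rho(\Psi(z),z)\le M$ for
$|z|\ge r_0$;
\item[\textup{(K3)}] $\Psi$ satisfies \textup{(S)}.
\end{enumerate}
Moreover,
$\mathcal K=\{\Psi\in\mathcal P:\sup_{z\in\D}\rho(\Psi(z),z)<1\}$.
\end{thm}

\begin{proof}
Every $\Psi\in\mathcal P$ satisfies (K0), (K1) and (K3), by
Theorem~\ref{thm:char}. If $\Psi\in\mathcal K$, then \eqref{eq:radial}
gives $|\Psi(z)-z|\lesssim\delta(z)$, and so
$|1-\bar z\Psi(z)|\lesssim\delta(z)$. By (D),
\[
1-\rho(\Psi(z),z)^2
=\frac{(1-|z|^2)(1-|\Psi(z)|^2)}{|1-\bar z\Psi(z)|^2}\gtrsim1.
\]
Thus (K2) holds with $r_0=0$.

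Conversely, assume (K0)--(K3). Applying \eqref{eq:rho} with the two points
in either order, we obtain from (K2)
\[
|\Psi(z)-z|\le\frac{2M}{1-M}\min\{\delta(z),\delta(\Psi(z))\},
\qquad|z|\ge r_0.
\]
This gives (D) for $|z|\ge r_0$ and shows that the radial limit of $\Psi$
is the identity. By (K1), $\sup_{|z|\le r_0}|\Psi(z)|<1$, which gives (D)
on the rest of the disk. So $\Psi\in\mathcal P$ by
Theorem~\ref{thm:char}, and $\Psi\in\mathcal K$. The two implications also
prove the last assertion.
\end{proof}

\section{Finitely Many Orbits}

Nothing above depends on this section. In \cite{Wu1} the identity
$\mathcal P_m=\mathcal P$ is proved by decomposing the spectrum into
clusters and taking limits of Gram matrices. We deduce it from a criterion
of Cabrelli, Molter and Su\'arez \cite[Section~2]{CMS}, whose conditions
are visibly invariant under $\Phi$. To keep the argument complete, we
prove the criterion, using a biorthogonal system modelled on the classical
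scalar one of Shapiro and Shields \cite{SS}.

Let $\widehat k_\lambda(z)=(1-|\lambda|^2)^{1/2}/(1-\bar\lambda z)$. Given
$\Lambda$ and $f_1,\dots,f_m\in H$, put
\[
v_j=(1-|\lambda_j|^2)^{-1/2}\bigl(\langle e_j,f_i\rangle\bigr)_{i=1}^m
\in\mathbb C^m,\qquad
y_j=\widehat k_{\lambda_j}v_j\in H^2(\D;\mathbb C^m).
\]
For a finite sum $x=\sum c_je_j$, the numbers
$\langle x,A_\Lambda^nf_i\rangle$ are the Taylor coefficients of the
components of $\sum c_jy_j$. By density, the orbits form a frame if and
only if $(y_j)$ is a Riesz sequence, that is,
$\|\sum c_jy_j\|\asymp\|c\|_{\ell^2}$ for finitely supported $c$.

We use Carleson's embedding theorem \cite[Chapter~II]{Garnett}: the best
constant in $\int|g|^2\,d\mu\le C\|g\|_{H^2}^2$ is comparable to
$\|\mu\|_{\CM}$. Taking $g=\widehat k_{\lambda_j}$ gives
\begin{equation}\label{eq:sum}
\sum_l\bigl(1-\rho(\lambda_j,\lambda_l)^2\bigr)
\lesssim\|\mu_\Lambda\|_{\CM}.
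\end{equation}

\begin{lem}[\cite{CMS}]\label{lem:CMS}
The sequence $(y_j)$ is a Riesz sequence if and only if:
\begin{enumerate}
\item[\textup{(a)}] $\sup_j\|v_j\|<\infty$ and $\mu_\Lambda$ is a Carleson
measure;
\item[\textup{(b)}] there is $\varepsilon>0$ such that
$\|\sum c_lv_l\|\ge\varepsilon\|c\|_{\ell^2}$ for every $j$ and every
finitely supported $c$ on
$J_j=\{l:\rho(\lambda_j,\lambda_l)<\varepsilon\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(y_j)$ be a Riesz sequence. Then $\|v_j\|=\|y_j\|\asymp1$. Test the
Bessel inequality on the functions $gu$, where $g\in H^2$, and sum over
$u$ in an orthonormal basis of $\mathbb C^m$. This gives the embedding
inequality for $\mu_\Lambda$, and hence (a). By \eqref{eq:sum}, there is
$N$ with $\#J_j\le N$ for all $j$ and all $\varepsilon\le1/2$. Since
$|\langle\widehat k_\lambda,\widehat k_{\lambda'}\rangle|^2
=1-\rho(\lambda,\lambda')^2$, for $l\in J_j$ there is $\omega_l\in\T$ with
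$\|\omega_l\widehat k_{\lambda_l}-\widehat k_{\lambda_j}\|
\le\sqrt2\,\varepsilon$. So, for $c$ supported on $J_j$,
\[
\Bigl\|\sum c_lv_l\Bigr\|
=\Bigl\|\widehat k_{\lambda_j}\sum c_lv_l\Bigr\|
\ge\Bigl\|\sum c_l\omega_ly_l\Bigr\|
-\sqrt{2N}\,\varepsilon\,\|c\|_{\ell^2}\sup_l\|v_l\|.
\]
For small $\varepsilon$ this proves (b).

Conversely, assume (a) and (b); we may take $\varepsilon\le1/4$. By (a),
$(y_j)$ is a Bessel sequence, so it suffices to find a Bessel sequence
biorthogonal to it. By (b), $\#J_j\le m$, and there is $w_j\in\mathbb C^m$
with $\|w_j\|\le1/\varepsilon$, $\langle w_j,v_j\rangle=1$, and
$\langle w_j,v_l\rangle=0$ for $l\in J_j\setminus\{j\}$. Factor the
Blaschke product of $\Lambda$ as $B=b_jB_j$, where $b_j$ contains the
factors indexed by $J_j$. The other zeros are at distance at least
$\varepsilon$ from $\lambda_j$, so \eqref{eq:sum} gives
$|B_j(\lambda_j)|\gtrsim1$. By the reproducing property, the functions
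\[
\frac{B_j\widehat k_{\lambda_j}}{B_j(\lambda_j)}\,w_j
=B\varphi_j\,\frac{w_j}{B_j(\lambda_j)},
\qquad\varphi_j:=\widehat k_{\lambda_j}/b_j,
\]
are biorthogonal to $(y_j)$. As $|B|=1$ almost everywhere on $\T$, it
remains to show that $(\varphi_j)$ is a Bessel sequence in $L^2(\T)$.

The rational function $\varphi_j$ vanishes at infinity and has poles only
at the $\lambda_l$ with $l\in J_j$. So $\varphi_j\perp H^2$, and we need
only test it against $\overline{zg}$ with $g\in H^2$. On the circle
$\Gamma_j=\{z:\rho(z,\lambda_j)=1/2\}$ we have $|b_j|\ge4^{-m}$ and
$|\widehat k_{\lambda_j}|^2\le2/\delta(\lambda_j)$. By \eqref{eq:rho},
also $|z-\lambda_j|\le2\min\{\delta(z),\delta(\lambda_j)\}$ there, so
$\Gamma_j$ has length at most $4\pi\delta(\lambda_j)$. Cauchy's theorem
gives
\[
|\langle\varphi_j,\overline{zg}\rangle|^2
=\Bigl|\frac1{2\pi i}\int_{\Gamma_j}\varphi_jg\,dz\Bigr|^2
\lesssim\delta(\lambda_j)|g(z_j)|^2,
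\]
where $z_j$ maximizes $|g|$ on $\Gamma_j$. For $\zeta\in\T$ we have
$|\lambda_j-\zeta|\le2\delta(z_j)+|z_j-\zeta|\le3|z_j-\zeta|$. Hence
$\sum_j\delta(\lambda_j)\delta_{z_j}$ has Carleson norm at most
$3\|\mu_\Lambda\|_{\CM}$, and the embedding theorem finishes the proof.
\end{proof}

\begin{thm}
$\mathcal P_m=\mathcal P$ for every integer $m\ge1$.
\end{thm}

\begin{proof}
The tuples $(f,0,\dots,0)$ show that $\mathcal P_m\subset\mathcal P$. Let
$\Phi\in\mathcal P$, and fix $\Lambda$ and $f_1,\dots,f_m$. By (D),
replacing $\Lambda$ with $\Phi(\Lambda)$ multiplies each $v_j$ by a
positive scalar comparable to $1$. As in the proof of
Theorem~\ref{thm:char},
$\|\mu_{\Phi(\Lambda)}\|_{\CM}\asymp\|\mu_\Lambda\|_{\CM}$. So (a) holds
for both sequences or for neither. If it holds, then $|\lambda_j|\to1$.
By Lemma~\ref{lem:collide}, for each $\varepsilon>0$ there is
$\varepsilon'>0$, independent of $j$, such that the set $J_j$ of radius
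$\varepsilon'$ for either sequence lies in the set $J_j$ of radius
$\varepsilon$ for the other. So (b) also holds for both or for neither,
and Lemma~\ref{lem:CMS} gives $\Phi\in\mathcal P_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMT}
A.~Aldroubi, C.~Cabrelli, U.~Molter and S.~Tang,
Dynamical sampling,
\emph{Appl. Comput. Harmon. Anal.} 42 (2017), 378--401.

\bibitem{AZ}
K.~Astala and M.~Zinsmeister,
Teichm\"uller spaces and BMOA,
\emph{Math. Ann.} 289 (1991), 613--625.

\bibitem{Borsuk}
K.~Borsuk,
Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are,
\emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{CMS}
C.~Cabrelli, U.~Molter and D.~Su\'arez,
Multi-orbital frames through model spaces,
\emph{Complex Anal. Oper. Theory} 15 (2021); arXiv:1908.11011.

\bibitem{Carleson}
L.~Carleson,
An interpolation problem for bounded analytic functions,
\emph{Amer. J. Math.} 80 (1958), 921--930.

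\bibitem{Deimling}
K.~Deimling,
\emph{Nonlinear Functional Analysis},
Springer, Berlin, 1985.

\bibitem{FM}
B.~Farb and L.~Mosher,
A rigidity theorem for the solvable Baumslag--Solitar groups,
\emph{Invent. Math.} 131 (1998), 419--451.

\bibitem{Garnett}
J.~B.~Garnett,
\emph{Bounded Analytic Functions}, revised first edition,
Springer, New York, 2007.

\bibitem{GN}
M.~J.~Gonz\'alez and A.~Nicolau,
Quasiconformal mappings preserving interpolating sequences,
\emph{Ann. Acad. Sci. Fenn. Math.} 23 (1998), 283--290.

\bibitem{KL}
I.~Kapovich and A.~Lukyanenko,
Quasi-isometric co-Hopficity of non-uniform lattices in rank-one
semi-simple Lie groups, arXiv:1204.4193 (2012).

\bibitem{SS}
H.~S.~Shapiro and A.~L.~Shields,
On some interpolation problems for analytic functions,
\emph{Amer. J. Math.} 83 (1961), 513--532.

\bibitem{Wu1}
J.~Wu,
Carleson interpolation, boundary rigidity, and classification of spectral
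transformations preserving diagonal operator orbit frames,
arXiv:2608.07259 (2026).

\bibitem{Wu2}
J.~Wu,
Characterizations and boundary regularity of continuous preservers of
Carleson interpolating sequences,
arXiv:2609.32891 (2026).

\end{thebibliography}

\end{document}
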